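\documentclass[oneside,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\G}{\Gamma}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Sha}{Sha}

\title{Arithmetic Chern--Simons invariants at a single tame prime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R34, 11R37; Secondary 81T45}

\begin{document}

\begin{abstract}
The decomposition formula of Chung, Kim, Kim, Park and Yoo computes a $\Z/n$-valued arithmetic Chern--Simons invariant by cutting $\Spec\cO_F$ along a set of primes containing all divisors of $n$. We show that one tame prime is enough, for every finite gauge group, every cohomology class and every unramified representation. The invariant is then the value at a root of unity of one local component of a Hecke character. Two tame primes serve for all classes and representations of a given group at once.
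\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{The decomposition formula: introduction and statements}

This paper determines how small the boundary in the decomposition formula of \cite{CKKPY} can be. We first recall that formula.

Let $n\geq 2$, and let $F$ be a number field containing a primitive $n$-th root of unity $\zeta$, which we use to identify $\Z/n$ with $\mu_n$. For a finite set $S$ of places, let $\pi_S$ be the Galois group of the maximal extension of $F$ unramified at all places outside $S$, including the archimedean ones. Put $\pi=\pi_\emptyset$. We write $\G$ for the absolute Galois group of $F$, and $\G_K$ for that of an extension $K$. At a place $u$ we have the decomposition and inertia groups $\G_u\supset I_u$, with $I_u=\G_u$ if $u$ is archimedean. Restriction to $\G_u$ is denoted by a subscript $u$. All cochains are continuous and normalised, and inflation is omitted from the notation.

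Let $A$ be a finite group, $c\in Z^3(A,\Z/n)$, and $\rho:\pi\to A$ a continuous homomorphism. For totally imaginary $F$, Kim \cite{K} defined $CS_c([\rho])$ to be the image of $c\circ\rho$ under
\[
H^3(\pi,\Z/n)\longrightarrow H^3(\Spec\cO_F,\mu_n)\simeq \tfrac1n\Z/\Z .
\]
Lee and Park \cite{LP} and Hirano \cite{H} extended the definition to fields with real places. By \cite[\S2.3]{LP}, nothing is lost by assuming $\zeta\in F$.

A \emph{trivialisation} of $c\circ\rho$ is a $2$-cochain whose coboundary is $c\circ\rho$. At each finite prime $u$ there is an unramified one, $b_{-,u}\in C^2(\G_u/I_u,\Z/n)$, unique up to a coboundary. If a finite set $S$ of finite primes contains all divisors of $n$, there is also a global one, $b\in C^2(\pi_S,\Z/n)$. The decomposition formula (\cite[Theorem 1.1 and \S4]{CKKPY}, and \cite[\S3]{LP} for real places) states that
\begin{equation}\label{dec}
CS_c([\rho])=\sum_{u\in S}\inv_u(b_{-,u}-b_u).
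\end{equation}

The gluing formulas of Hirano, Kim and Morishita \cite{HKM} also require all divisors of $n$ to lie in $S$. The hypothesis is there to guarantee that $b$ exists, by giving $H^3(\pi_S,\Z/n)=0$. It allows wild ramification at as many as $[F:\Q]$ primes for each prime factor of $n$.

Special cases that avoid wild primes are known. For cup products, trivialisations coming from given tame central extensions are used in \cite[\S5]{CKKPY} and \cite[\S1]{BCG}. For $n=p$ odd and $A$ a $p$-group, Schmidt's $K(\pi,1)$ theorem \cite{Sch} provides some finite tame set $S$ on which $b$ exists, but gives no absolute bound on its size. Other formulas for cup products appear in \cite{BCG,AC}, and the functional $c\mapsto CS_c([\rho])$ is studied as the Artin--Verdier trace in \cite{SW}.

To state our result, let $\delta:H^1(-,\Q/\Z)\to H^2(-,\Z/n)$ be the connecting map of
\[
0\to\Z/n\to\Q/n\Z\to\Q/\Z\to0 .
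\]
For a character $\psi:\G_L\to\Q/\Z$ and a prime $w$ of $L$, let $\psi_w:L_w^\times\to\Q/\Z$ be the corresponding local character, where uniformisers map to arithmetic Frobenius.

\begin{thm}[Decomposition at one prime]\label{main}
Let $A$, $c$ and $\rho$ be arbitrary, and let $L$ be the fixed field of $\ker\rho$. There is a set of primes $v\nmid n$ of $F$ of positive density, all split completely in $L$, for which the following holds.
\begin{enumerate}
\item There is a finite Galois extension $E/F$, abelian over $L$, unramified outside $v$ and tame at $v$, and a trivialisation $b\in C^2(\Gal(E/F),\Z/n)$ of $c\circ\rho$. The restriction $b_v$ is a cocycle, and
\[
CS_c([\rho])=-\inv_v(b_v).
\]
\item The restriction of $b$ to $\G_L$ represents $-\delta\psi$ for a character $\psi$ of $\Gal(E/L)$ of order dividing a power of $n$. For any prime $w$ of $L$ above $v$,
\[
CS_c([\rho])=\psi_w(\zeta).
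\]
\end{enumerate}
The primes $v$ may also be required to split completely in any given finite extension of $F$.
\end{thm}

The number one is optimal. A trivialisation on $\pi$ itself forces $CS_c([\rho])=0$, and non-zero invariants exist for every $n$ \cite[Theorem 1.2]{BCG}.

The prime in Theorem \ref{main} depends on $c$ and $\rho$. One further prime removes this dependence.

\begin{thm}[Uniform decomposition]\label{uniform}
Fix a finite group $A$. There are primes $v_0,v\nmid n$ and a finite tame Galois extension $E/F$, unramified outside $\{v_0,v\}$, with the following property. For every $\rho:\pi\to A$ and every $c\in Z^3(A,\Z/n)$, the map $\rho$ factors through $\Gal(E/F)$ and is trivial on $\G_v$, and $c\circ\rho$ has a trivialisation $b\in C^2(\Gal(E/F),\Z/n)$ such that
\[
CS_c([\rho])=-\inv_v(b_v).
\]
If the Sylow $p$-subgroups of $\pi$ are infinite for all $p\mid n$, then $v_0$ can be omitted. This applies in particular if $F$ has an infinite $p$-class field tower for each $p\mid n$.
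\end{thm}

Section \ref{sec:prelim} contains two elementary lemmas. Section \ref{sec:aux} is the core of the paper. It shows that certain embedding problems with divisible kernel can be solved, with prescribed local behaviour, using one auxiliary prime. The passage to divisible coefficients is modelled on Tate's theorem $H^2(\G,\Q/\Z)=0$ (see \cite[\S6]{Se2}). The prime is chosen by a Chebotarev argument of the kind used for Euler systems \cite{R}. The main point is that a single Frobenius element can do all the work, once its cyclotomic component is taken close to $1$ but different from $1$.

In Section \ref{sec:triv} we deduce Theorem \ref{main}, together with a version for ramified $\rho$. Section \ref{sec:uniform} proves Theorem \ref{uniform}, and Section \ref{sec:app} gives a criterion for non-vanishing.

We do not decide whether $v_0$ can always be omitted in Theorem \ref{uniform}. We do show that the character formula of Theorem \ref{main}(2) cannot always be made uniform in $c$ (Proposition \ref{sharp}).

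\section{The decomposition formula: arbitrary boundaries}\label{sec:prelim}

\begin{lem}\label{anyS}
Let $S$ be any finite set of finite primes. If $c\circ\rho$ has a trivialisation $b\in C^2(\pi_S,\Z/n)$, then \eqref{dec} holds.
\end{lem}

\begin{proof}
Apply \eqref{dec} to the union of $S$ with the set of divisors of $n$. At a prime $u\notin S$, the cocycle $b_{-,u}-b_u$ comes from $\G_u/I_u\simeq\widehat\Z$. This group has cohomological dimension one, so the term at $u$ is zero.
\end{proof}

Our task is therefore to construct $b$. It will come from a $1$-cochain, whose ramification is described by the next lemma.

\begin{lem}\label{field}
Let $K/F$ be a finite Galois extension with group $G$, let $W$ be a $G$-module, and let $\epsilon\in Z^2(G,W)$. Suppose that $\beta\in C^1(\G,W)$ satisfies $d\beta=\epsilon$. Then $\beta|_{\G_K}$ is a $\G$-equivariant homomorphism. Its kernel defines a finite Galois extension $E/F$, abelian over $K$, and $\beta$ factors through $\Gal(E/F)$. The extension $E/K$ is unramified above $u$ if and only if $\beta$ vanishes on $I_u\cap\G_K$.
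\end{lem}

\begin{proof}
Since $\epsilon$ is normalised, for $g\in\G$ and $h\in\G_K$ we have
\[
\beta(gh)=\beta(g)+g\beta(h),\qquad \beta(hg)=\beta(h)+\beta(g).
\]
Writing $gh=(ghg^{-1})g$ gives $\beta(ghg^{-1})=g\beta(h)$. All the assertions follow.
\end{proof}

\section{Towards a trivialisation: one auxiliary prime}\label{sec:aux}

\subsection{Notation}
Let $K\subset K'$ be finite Galois extensions of $F$, and put $G=\Gal(K/F)$. Let $\Lambda$ be a left ideal of $\Z[G]$ containing $n$. Put
\[
R=\prod_{p\mid n}\Z_p,\qquad W=\Z[1/n][G]/\Lambda,\qquad T=\Hom(W,\mu_{n^\infty}).
\]
Thus $W=R[1/n][G]/R\Lambda$ is divisible, $T$ is a free $R$-module of finite rank, and $T/n^kT$ is the Cartier dual of $W[n^k]=n^{-k}\Lambda/\Lambda$.

An isomorphism of groups $\mu_{n^\infty}\simeq\Z[1/n]/\Z$ gives a perfect pairing $T\times W\to\Q/\Z$. If $\chi:\G\to R^\times$ is the cyclotomic character, then
\begin{equation}\label{twist}
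\langle gt,gm\rangle=\chi(g)\langle t,m\rangle\qquad(g\in\G).
\end{equation}
In particular $\G_K$ acts on $T$ through $\chi$.

Let $H$ be the absolute Galois group of $K'(\mu_{n^\infty})$. It acts trivially on $T$. Since $\chi(\G_{K'})$ is open in $R^\times$, we can fix $\gamma\in\G_{K'}$ such that
\[
q:=\chi(\gamma)\ \text{ is an integer greater than }1 .
\]
The image of $\gamma$ in $\G/H\subset\Gal(K'/F)\times R^\times$ is central.

We fix a finite set $\Sigma$ of places containing the archimedean places, the divisors of $n$ and the primes ramified in $K$. For the groups in question, continuous $H^1$ with values in $T$ is the inverse limit of the groups $H^1(-,T/n^kT)$ \cite[(2.7.6)]{NSW}. The groups $H^1(\pi_\Sigma,T/n^kT)$ are finite \cite[(8.3.20)]{NSW}.

\subsection{Two lemmas}
The first is a form of Sah's lemma.

\begin{lem}\label{sah}
A cocycle $\xi:\G\to T$ with $\xi|_H=0$ and $\xi(\gamma)\in(q-1)T$ is a coboundary.
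\end{lem}

\begin{proof}
After subtracting a coboundary, we may assume $\xi(\gamma)=0$. The cocycle factors through $\G/H$, so
\[
q\,\xi(g)=\xi(\gamma g)=\xi(g\gamma)=\xi(g)
\]
for all $g$. As $T$ is torsion-free, $\xi=0$.
\end{proof}

The second says that a suitable division point of any element of $W$ generates a large submodule.

\begin{lem}\label{divide}
Let $m_0\in W$ and $k\geq1$. There are $N\geq1$ and $m\in W$ such that
\[
(1+q+\dots+q^{N-1})\,m=m_0\qquad\text{and}\qquad \Z[G]m\supset W[n^k].
\]
\end{lem}

\begin{proof}
Lift $m_0$ to $x\in\Z[1/n][G]$. For each integer $j$, the element $x+jn$ is another lift, and it is invertible in $\Q[G]$ for all but finitely many $j$. So we may assume that $x$ is invertible. Then $R[G]x\supset n^aR[G]$ for some $a\geq0$.

Let $N$ be the order of $q$ modulo $(q-1)n^{a+k}$. Then $\nu=1+q+\dots+q^{N-1}$ is divisible by $n^{a+k}$. Let $m$ be the class of $x/\nu\in R[1/n][G]$. We have $\nu m=m_0$ and
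\[
R[G]\,x/\nu\supset n^{-k}R[G]\supset n^{-k}\Lambda .
\]
Finally $R[G]m=\Z[G]m$, because $m$ is killed by a power of $n$.
\end{proof}

\subsection{The choice of the prime}

\begin{prop}\label{key}
Let $\ell:H^1(\pi_\Sigma,T)\to\Q/\Z$ be a continuous homomorphism. There is a set of primes $v\notin\Sigma$ of positive density, split completely in $K'$, such that $\ell$ vanishes on the kernel of
\[
H^1(\pi_\Sigma,T)\longrightarrow H^1(\G_v,T).
\]
\end{prop}

\begin{proof}
Put $X=H^1(\pi_\Sigma,T)$. This is a profinite group, and it injects into $H^1(\G,T)$. For $g\in\G_{K'}$ and $m\in W$ with $(\chi(g)-1)m=0$, define a continuous character of $X$ by
\[
[g,m](\xi)=\langle\xi(g),m\rangle .
\]
The condition on $m$ makes this independent of the cocycle representing $\xi$. The symbol is additive in $m$. For $h\in H$, the cocycle relation and \eqref{twist} give
\begin{align}
[hg,m]&=[h,m]+[g,m] &&\text{whenever $[g,m]$ is defined},\label{a}\\
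[h,gm]&=\chi(g)\,[g^{-1}hg,m] &&\text{for } g\in\G,\label{b}\\
[\gamma^N,m]&=[\gamma,(1+q+\dots+q^{N-1})m] &&\text{if }(q^N-1)m=0.\label{c}
\end{align}
By \eqref{a}, the set $D(m)=\{[h,m]:h\in H\}$ is a group. It is killed by a power of $n$, so it is an $R$-module. By \eqref{b}, it contains $[h,x]$ for all $h\in H$ and all $x\in\Z[G]m$.

Suppose $\xi\in X$ is killed by all $[h,x]$ with $h\in H$, $x\in W$, and by all $[\gamma,m_0]$ with $(q-1)m_0=0$. Then $\xi|_H=0$ and $\xi(\gamma)\in(q-1)T$, so $\xi=0$ by Lemma \ref{sah}. By Pontryagin duality, these characters generate the dual of $X$. Hence we can write
\[
\ell=[\gamma,m_0]+\sum_{i=1}^r[h_i,x_i].
\]
Choose $k$ such that $n^k$ kills every $x_i$, and take $N$ and $m$ from Lemma \ref{divide}. Then $(q^N-1)m=0$, and $[\gamma,m_0]=[\gamma^N,m]$ by \eqref{c}. The sum over $i$ lies in $D(m)$, so it equals $[h,m]$ for some $h\in H$. By \eqref{a},
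\[
\ell=[\phi,m],\qquad\text{where }\phi=h\gamma^N\in\G_{K'} .
\]

Choose $j$ with $n^jm=0$. Let $F''/F$ be a finite Galois extension containing $K'(\mu_{n^j})$ such that every class in the finite group $H^1(\pi_\Sigma,T/n^jT)$ vanishes on $\G_{F''}$. Consider the primes $v\notin\Sigma$ that are unramified in $F''$ and whose Frobenius is conjugate to $\phi$ in $\Gal(F''/F)$. They have positive density and split completely in $K'$.

For such a prime, a suitable choice of decomposition group $\G_v$ contains an element $\phi'$ congruent to $\phi$ modulo $\G_{F''}$. If $\xi_v=0$, then $\xi(\phi')\in(\chi(\phi')-1)T$. It follows that
\[
\xi(\phi)\in(\chi(\phi)-1)T+n^jT,
\]
and hence $\ell(\xi)=\langle\xi(\phi),m\rangle=0$.
\end{proof}

\subsection{Embedding problems with divisible kernel}
We use local duality and Poitou--Tate duality \cite[(7.2.6), (8.6.7), (8.6.10)]{NSW} for the modules $W[n^k]$, and pass to the limit in $k$. This gives three statements.
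\begin{itemize}
\item The groups $H^1(\G_u,W)$ and $H^1(\G_u,T)$ are Pontryagin dual.
\item The groups $\varinjlim\Sha^2(F,W[n^k])$ and $\varprojlim\Sha^1(F,T/n^kT)$ are Pontryagin dual. Here $\Sha$ denotes the classes that are trivial at every place.
\item For every finite set $\Sigma'\supset\Sigma$, the following sequence is exact:
\begin{equation}\label{PT}
H^1(\pi_{\Sigma'},W)\to\bigoplus_{u\in\Sigma'}H^1(\G_u,W)\to H^1(\pi_{\Sigma'},T)^\vee .
\end{equation}
\end{itemize}

\begin{thm}\label{lift}
Let $\epsilon\in Z^2(G,W)$. For each $u\in\Sigma$, suppose given $\beta^{(u)}\in C^1(\G_u,W)$ with $d\beta^{(u)}=\epsilon_u$. Then there is a set of primes $v\notin\Sigma$ of positive density, split completely in $K'$, for each of which some $\beta\in C^1(\G,W)$ satisfies:
\begin{enumerate}
\item $d\beta=\epsilon$;
\item $\beta_u-\beta^{(u)}$ is a coboundary for every $u\in\Sigma$;
\item $\beta$ vanishes on $I_u$ for every $u\notin\Sigma\cup\{v\}$.
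\end{enumerate}
\end{thm}

\begin{proof}
We first solve (1) alone. For large $k$, the cocycle $\epsilon$ and all the $\beta^{(u)}$ take values in $W[n^k]$. At $u\notin\Sigma$, the cocycle $\epsilon_u$ comes from $\G_u/I_u$, so it is a coboundary there. Thus $\epsilon$ defines a class in $\Sha^2(F,W[n^k])$.

Let $\xi:\G\to T$ represent an element of $\varprojlim\Sha^1(F,T/n^kT)$. By Chebotarev's theorem, $\xi(g)\in(g-1)T+n^kT$ for all $g\in\G$ and all $k$. Since $(g-1)T$ is closed, $\xi(g)\in(g-1)T$. Taking $g\in H$ and $g=\gamma$, we see from Lemma \ref{sah} that $\xi$ is a coboundary. Therefore $\varinjlim\Sha^2(F,W[n^k])=0$, and $\epsilon=d\beta'$ for some $\beta'\in C^1(\G,W)$.

The cochain $\beta'$ factors through $\pi_{\Sigma'}$ for some finite $\Sigma'\supset\Sigma$. For $u\in\Sigma'\setminus\Sigma$, choose $\beta^{(u)}\in C^1(\G_u/I_u,W)$ with $d\beta^{(u)}=\epsilon_u$. For $u\in\Sigma'$, let $r_u\in H^1(\G_u,W)$ be the class of $\beta^{(u)}-\beta'_u$. Put
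\[
\ell(\xi)=\sum_{u\in\Sigma'}\inv_u(r_u\cup\xi_u)\qquad(\xi\in H^1(\G,T)).
\]
Apply Proposition \ref{key} to $\Sigma'$ and the restriction of $\ell$ to $H^1(\pi_{\Sigma'},T)$. Let $v$ be one of the resulting primes, and put $\Sigma''=\Sigma'\cup\{v\}$.

A class $\xi\in H^1(\pi_{\Sigma''},T)$ with $\xi_v=0$ is unramified at $v$. It therefore comes from $\pi_{\Sigma'}$, and $\ell(\xi)=0$. By local duality there is $r_v\in H^1(\G_v,W)$ such that
\[
\ell(\xi)+\inv_v(r_v\cup\xi_v)=0\qquad\text{for all }\xi\in H^1(\pi_{\Sigma''},T).
\]
By \eqref{PT}, some $\eta\in Z^1(\pi_{\Sigma''},W)$ has local class $r_u$ at every $u\in\Sigma''$.

Put $\beta=\beta'+\eta$. Then (1) holds, and (2) holds for all $u\in\Sigma'$. This gives (3) for $u\in\Sigma'\setminus\Sigma$, since both $\beta^{(u)}$ and all coboundaries vanish on $I_u$. For $u\notin\Sigma''$, (3) holds because $\beta$ factors through $\pi_{\Sigma''}$.
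\end{proof}

\section{Trivialisation along one prime}\label{sec:triv}

The next proposition treats several classes at once, as Section \ref{sec:uniform} will require. For a finite unramified Galois extension $L/F$ and $c\in Z^3(\Gal(L/F),\Z/n)$, we write $CS_c$ for the invariant of the projection $\pi\to\Gal(L/F)$.

\begin{prop}\label{triv}
Let $L\subset K\subset K'$ be finite Galois extensions of $F$, with $L/F$ unramified everywhere and $K/F$ unramified at the archimedean places. Put $\bar G=\Gal(L/F)$ and $G=\Gal(K/F)$. Let $c_1,\dots,c_s\in Z^3(\bar G,\Z/n)$, and suppose that
\[
M=(\Z/n)[\bar G]^{\oplus s}
\]
embeds in a cyclic $(\Z/n)[G]$-module.

Then there is a set of primes $v\nmid n$ of positive density, split completely in $K'$, for each of which there exist:
\begin{itemize}
\item a finite Galois extension $E/F$ such that $E/K$ is abelian, of exponent dividing a power of $n$, and unramified outside the primes above $v$;
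\item trivialisations $b_i\in C^2(\Gal(E/F),\Z/n)$ of the $c_i$ such that $CS_{c_i}=-\inv_v(b_{i,v})$.
\end{itemize}
\end{prop}

\begin{proof}
Embed $M$ in $\Z[G]/J$, where $J$ is a left ideal containing $n$. The norm element of $\bar G$ identifies $B=M^{\bar G}$ with $(\Z/n)^s$. Let $\Lambda\supset J$ be the left ideal with $\Lambda/J=B$. We obtain an exact sequence of $G$-modules
\[
0\to B\to\wt W\to W\to0,\qquad \wt W=\Z[1/n][G]/J,\quad W=\Z[1/n][G]/\Lambda,
\]
with $M\subset\wt W$.

Regard $c=(c_i)$ as an element of $Z^3(\bar G,B)$. Since $M$ is an induced $\bar G$-module, $c=de$ for some $e\in C^2(\bar G,M)$. The image $\epsilon$ of $e$ in $W$ is a cocycle.

Let $\Sigma$ be as in Section \ref{sec:aux}. For finite $u\in\Sigma$, let $b_{-,u}$ be an unramified trivialisation of $c$ with values in $B$. As $L/F$ is unramified, $e_u-b_{-,u}$ is a cocycle on $\G_u/I_u$ with values in $M$. Hence
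\begin{equation}\label{local}
e_u-b_{-,u}=d\alpha^{(u)}
\end{equation}
for some $\alpha^{(u)}\in C^1(\G_u/I_u,M)$. For archimedean $u$, we have $e_u=0$ and take $\alpha^{(u)}=0$. Let $\beta^{(u)}$ be the image of $\alpha^{(u)}$ in $W$, so that $d\beta^{(u)}=\epsilon_u$.

Take $v$ and $\beta$ from Theorem \ref{lift}, and $E$ from Lemma \ref{field}. For $u\in\Sigma$, the cochain $\beta^{(u)}$ vanishes on $I_u$, and coboundaries vanish on $\G_u\cap\G_K$. So $\beta$ vanishes on $I_u\cap\G_K$ for every $u\neq v$, and $E/K$ is unramified outside $v$.

Lift $\beta$ to $\alpha\in C^1(\Gal(E/F),\wt W)$, and put
\begin{equation}\label{defb}
b=e-d\alpha .
\end{equation}
The image of $b$ in $W$ is $\epsilon-d\beta=0$. Thus $b=(b_i)$ takes values in $B$, and $db=c$.

For finite $u\in\Sigma$, Theorem \ref{lift}(2) gives $\alpha_u-\alpha^{(u)}=dx+y$ with $x\in\wt W$ and $y\in C^1(\G_u,B)$. By \eqref{local}, we get $b_{-,u}-b_u=dy$. In Lemma \ref{anyS}, only the term at $v$ therefore survives. Since $v$ splits completely in $L$, we have $c_v=0$ and may take $b_{-,v}=0$. This gives the formula.
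\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{triv} with $K=L$, $s=1$ and $c_1=c\circ\rho$. Take $K'$ to contain the given extension of $F$. The module $M$ is itself cyclic, so we can use $J=n\Z[G]$. The extension $E/F$ is tame because $v\nmid n$. This proves (1).

For (2), let $\tau:\wt W\to\Z[1/n]/n\Z$ take the coefficient of $1\in G$. It restricts to our identification $B=\Z/n$, and it induces a map $\tau:W\to\Z[1/n]/\Z$. Put
\[
\psi=\tau\circ\beta|_{\G_L}.
\]
By Lemma \ref{field}, this is a character of $\Gal(E/L)$, and $\tau\circ\alpha$ lifts it to $\Z[1/n]/n\Z$. Since $e$ vanishes on $\G_L$, equation \eqref{defb} gives $b|_{\G_L}=-d(\tau\circ\alpha)$. This represents $-\delta\psi$.

Choose the decomposition group $\G_v$ belonging to $w$, so that $\G_v\subset\G_L$. Under $\Z/n\simeq\mu_n\subset\overline{F}_v^\times$, the class $\delta\psi$ becomes the cup product of $\zeta$ with the integral Bockstein of $\psi$. Its local invariant is $\psi_w(\zeta)$ by \cite[Chapter XI, \S3, Proposition 2]{Se1}. Hence $CS_c([\rho])=-\inv_v(b_v)=\psi_w(\zeta)$.
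\end{proof}

\begin{rem}
Coefficients of bounded exponent would not suffice. If $\psi$ has order dividing $n^k$ and $v$ splits completely in $F(\mu_{n^{k+1}})$, then $\zeta$ is an $n^k$-th power in $F_v$, so $\psi_w(\zeta)=0$. When the invariant is non-zero, the order of $\psi$ must therefore grow with the power of $n$ dividing $Nv-1$. This is why $N$ and $m$ are chosen together in Lemma \ref{divide}.
\end{rem}

The same argument applies to ramified representations.

\begin{thm}\label{boundary}
Let $S$ be any finite set of finite primes, let $\rho:\pi_S\to A$, and let $L$ be the fixed field of $\ker\rho$. For $u\in S$, let $b_{-,u}\in C^2(\G_u,\Z/n)$ be an arbitrary local trivialisation of $c\circ\rho$.

Then, for $v$ in a set of primes of positive density that split completely in $L$, there is a trivialisation $b\in C^2(\pi_{S\cup\{v\}},\Z/n)$ such that $b_u-b_{-,u}$ is a coboundary for every $u\in S$, and $b|_{\G_L}$ represents $-\delta\psi$ for a character $\psi$ of $\G_L$. For any trivialisation $b'\in C^2(\pi_S,\Z/n)$ and any $w\mid v$,
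\[
\sum_{u\in S}\inv_u(b_{-,u}-b'_u)=\psi_w(\zeta).
\]
\end{thm}

When $S$ contains the divisors of $n$, the left side is the difference between $\sum_u b_{-,u}$ and the Chern--Simons action with boundary of \cite[\S2]{CKKPY}. So that action, too, is computed at one prime.

\begin{proof}
Repeat the two preceding proofs with $K=L$ and $\Sigma\supset S$. The only step that changes is the solution of \eqref{local} at $u\in S$. By Shapiro's lemma and local duality,
\[
H^2(\G_u,\wt W)\simeq\bigoplus_{u'\mid u}H^2(L_{u'},\Z[1/n]/\Z)=0 .
\]
So \eqref{local} has a solution $\alpha^{(u)}\in C^1(\G_u,\wt W)$, and we obtain $b$ and $\psi$ as before.

The local invariants of the global cocycle $b-b'$ sum to zero, and they vanish outside $S\cup\{v\}$. Moreover $b'_v$ is an unramified cocycle. Hence the left side of the formula equals $-\inv_v(b_v)=\psi_w(\zeta)$.
\end{proof}

\section{Uniformity in the class and the representation}\label{sec:uniform}

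\subsection{Cyclic modules}
We now arrange the hypothesis of Proposition \ref{triv} for arbitrary $s$. For a finite group $Q$, write $N_Q=\sum_{g\in Q}g$.

\begin{lem}\label{cyclic}
Let $\Delta$ be a normal subgroup of a finite group $G$. Suppose that, for each prime power $p^k$ exactly dividing $n$, the group $\Delta$ has a subquotient isomorphic to $(\Z/p)^{ks}$ or to $(\Z/p^{ks})^2$. Then $(\Z/n)[G/\Delta]^{\oplus s}$ embeds in a cyclic $(\Z/n)[G]$-module.
\end{lem}

\begin{proof}
A direct sum of cyclic modules of coprime exponents is cyclic, so we may assume $n=p^k$. Let $P\subset\Delta$ be a subgroup with a quotient $Q$ of one of the two types. We construct $x_i,y_j\in(\Z/n)[Q]$, for $1\le i,j\le s$, such that
\begin{equation}\label{dual}
x_iy_i=N_Q,\qquad x_iy_j=0\quad(i\neq j).
\end{equation}

In the first case $Q=Q_1\times\dots\times Q_s$ with $|Q_i|=n$. Take $x_i=N_{Q_i}$ and $y_j=\prod_{l\neq j}N_{Q_l}$.

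In the second case $Q=\langle g\rangle\times\langle g'\rangle$, where $g$ and $g'$ have order $n^s$. Put
\[
\sigma_i(g)=\sum_{0\le a<n^i}g^a,\qquad \theta_j(g)=N_{\langle g^{n^j}\rangle}.
\]
Then $\sigma_i(g)\theta_j(g)=n^{i-j}N_{\langle g\rangle}$ for $i\geq j$. Take $x_i=\sigma_i(g)\sigma_{s-i}(g')$ and $y_j=\theta_j(g)\theta_{s-j}(g')$. If $i>j$, the factor of $x_iy_j$ involving $g$ is divisible by $n$. If $i<j$, the same is true of the factor involving $g'$. This gives \eqref{dual}.

By \eqref{dual}, the cyclic submodule of $(\Z/n)[Q]^{\oplus s}$ generated by $(y_1,\dots,y_s)$ contains the trivial module $(\Z/n)^s$. Inflate it to $P$ and induce to $G$. The result is cyclic and contains $(\Z/n)[G/P]^{\oplus s}$, which in turn contains $(\Z/n)[G/\Delta]^{\oplus s}$.
\end{proof}

\subsection{Construction of $K$}
Let $L/F$ be a finite unramified Galois extension, and let $s\geq1$.

\begin{lem}\label{ray}
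If $L\neq F$, there are a prime $v_0\nmid n$ and a finite tame Galois extension $K/F$, containing $L$ and unramified outside $v_0$, such that $\Gal(K/L)$ has a subquotient $(\Z/n^s)^2$.
\end{lem}

\begin{proof}
Put $N=n^s$. Choose $v_0\nmid n$ split completely in $L(\mu_N,\sqrt[N]{\cO_L^\times})$, and let $K$ be the ray class field of $L$ of modulus $v_0\cO_L$. Then $K/F$ is Galois, tame and unramified outside $v_0$. The group $\Gal(K/L)$ contains the quotient of $(\cO_L/v_0\cO_L)^\times$ by the image of the units. By the choice of $v_0$, every unit is an $N$-th power modulo $v_0$, so this quotient surjects onto $(\Z/N)^{[L:F]}$.
\end{proof}

\begin{lem}\label{tower}
Suppose that the Sylow $p$-subgroups of $\pi$ are infinite. For every $j$, there is a finite unramified Galois extension $K/F$ containing $L$ such that $\Gal(K/L)$ has a subquotient $(\Z/p)^j$ or $(\Z/p^j)^2$.
\end{lem}

\begin{proof}
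Let $\Pi=\ker(\pi\to\Gal(L/F))$, and let $P$ be a Sylow $p$-subgroup of $\Pi$. It suffices to find one of the two groups as a quotient of an open subgroup of $P$.

If $P$ has infinite rank, some open subgroup surjects onto $(\Z/p)^j$. Otherwise $P$ has an open uniform subgroup $U$, of dimension $d\geq1$, and $U^{p^j}/U^{p^{2j}}\simeq(\Z/p^j)^d$ \cite[Chapters 3 and 4]{DDMS}. It remains to exclude $d=1$, that is, $U\simeq\Z_p$.

In that case choose an open normal subgroup $\Pi'\subset\Pi$ with $\Pi'\cap P\subset U^p$. Then $U$ is a Sylow $p$-subgroup of $\Pi'U$. We use a theorem of Tate \cite[Satz IV.4.7]{Hu}: a normal subgroup of a finite group has a normal $p$-complement if it meets a Sylow $p$-subgroup inside the Frattini subgroup of the latter. Apply this to $\Pi'/\Pi''\subset\Pi'U/\Pi''$, for open normal subgroups $\Pi''$ of $\Pi$ contained in $\Pi'$. It shows that $\Pi'$ has cyclic quotients of unbounded order. This contradicts the finiteness of the class number of the fixed field of $\Pi'$.
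\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
By Hermite's theorem there are finitely many $\rho:\pi\to A$. Let $L$ be the compositum of the fields they cut out, and put $\bar G=\Gal(L/F)$. If $L=F$, we can take $E=F$ and $b=0$. Otherwise let $c_1,\dots,c_s$ represent generators of $H^3(\bar G,\Z/n)$.

Take $K$ from Lemma \ref{ray}. Under the hypothesis on Sylow subgroups, take instead the compositum of the fields given by Lemma \ref{tower}, for $p\mid n$ and large $j$. In both cases Lemma \ref{cyclic} verifies the hypothesis of Proposition \ref{triv}. We obtain $v$, $E$ and $b_1,\dots,b_s$, and $E/F$ has the required ramification.

Given $\rho$ and $c$, write $c\circ\rho=\sum a_ic_i+d\omega$ on $\bar G$, and put $b=\sum a_ib_i+\omega$. Then $db=c\circ\rho$. Since $v$ splits completely in $L$, we have $\omega_v=0$. Thus
\[
CS_c([\rho])=\sum a_i\,CS_{c_i}=-\inv_v(b_v).\qedhere
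\]
\end{proof}

\subsection{A limit to uniformity}
By Ozaki's theorem \cite{O}, every finite $p$-group is the Galois group of the maximal unramified $p$-extension of some number field. So the hypothesis of the next proposition does occur.

\begin{prop}\label{sharp}
Let $n=2$. Suppose that the maximal unramified $2$-extension $L$ of $F$ has Galois group $G\simeq(\Z/2)^3$. Let $v\nmid2$ be any prime, and put $\Pi=\ker(\pi_{\{v\}}\to G)$. Then some $c\in Z^3(G,\Z/2)$ has no trivialisation $b\in C^2(\pi_{\{v\}},\Z/2)$ whose restriction to $\Pi$ represents a class in $\delta H^1(\Pi,\Q/\Z)$.
\end{prop}

\begin{proof}
Use the notation of the proof of Theorem \ref{main}. The module $\wt W$ is induced, so $c\mapsto\epsilon$ gives an isomorphism
\[
H^3(G,\Z/2)\simeq H^2(G,W),
\]
and both groups are isomorphic to $(\Z/2)^{10}$.

Suppose that $c$ has a trivialisation $b$ as in the statement. Under Shapiro's lemma, the class of $e-b$ in $H^2(\pi_{\{v\}},\wt W)$ corresponds to the image of $-b|_\Pi$ in $H^2(\Pi,\Z[1/2]/2\Z)$, which is zero. Hence $\epsilon$ vanishes in $H^2(\pi_{\{v\}},W)$. It therefore lies in the image of the transgression from $\Hom_G(\Pi^{\mathrm{ab}},W)$.

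The class number of $L$ is odd and $v\nmid2$. So the $2$-part of $\Pi^{\mathrm{ab}}$ is finite, and it is generated by the $G$-conjugates of one element of inertia. Evaluation at this element embeds $\Hom_G(\Pi^{\mathrm{ab}},W)$ as a finite subgroup of $W\simeq(\Q_2/\Z_2)^8$. Such a subgroup is generated by eight elements, so it cannot surject onto $(\Z/2)^{10}$.
\end{proof}

\section{Application}\label{sec:app}

In \cite[\S6]{CKKPY}, the solvability of an unramified embedding problem is shown to force the vanishing of an invariant. Theorem \ref{main} gives a criterion that works in both directions and for all gauge groups.

\begin{cor}\label{crit}
Let $n=p$ be prime, and let $v$, $w$ and $\psi$ be as in Theorem \ref{main}. Let $p^a$ be the exact power of $p$ dividing $Nv-1$. Then $CS_c([\rho])\neq0$ if and only if the cyclic extension of $L$ cut out by $\psi$ has ramification index $p^a$ at $w$.
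\end{cor}

\begin{proof}
The ramification index is the order of $\psi_w$ on the group $\mu_{p^\infty}(L_w)$, which is cyclic of order $p^a$. A character of this group is injective exactly when it is non-zero on $\zeta$.
\end{proof}

\begin{exam}
Let $n=2$, let $L/F$ be an unramified quadratic extension with group $A=G=\{1,\sigma\}$, and let $c$ represent the non-zero class. Here
\[
\Lambda=\Z(1+\sigma)\oplus\Z(1-\sigma).
\]
So $W=W^+\oplus W^-$, where $W^\pm\simeq\Q_2/\Z_2$ and $\sigma$ acts on $W^\pm$ by $\pm1$. Write $\psi=\psi^++\psi^-$ accordingly.

Since $H^2(G,W^+)=0$, the character $\psi^+$ extends to a character of $\G$ unramified outside $v$. The reciprocity law applied to $-1$ gives $\psi^+_w(-1)=0$.

The component of $\epsilon$ in $H^2(G,W^-)\simeq\Z/2$ is non-zero, and it defines the infinite generalised quaternion group. Thus $\psi^-$ cuts out a field $E^-$, cyclic over $L$ and unramified outside $v$, such that $\Gal(E^-/F)$ is generalised quaternion or cyclic of order $4$. We have $CS_c([\rho])=\psi^-_w(-1)$. This equals $\tfrac12$ exactly when the ramification index of $v$ in $E^-$ is the full $2$-part of $Nv-1$.
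\end{exam}

\begin{thebibliography}{CKKPY}

\bibitem[AC]{AC} E. Ahlqvist and M. Carlson, \emph{The \'etale cohomology ring of the ring of integers of a number field}, Res. Number Theory \textbf{9} (2023).

\bibitem[BCG]{BCG} F. M. Bleher, T. Chinburg, R. Greenberg, M. Kakde, G. Pappas and M. J. Taylor, \emph{Cup products in the \'etale cohomology of number fields}, New York J. Math. \textbf{24} (2018); arXiv:1705.07110.

\bibitem[CKKPY]{CKKPY} H.-J. Chung, D. Kim, M. Kim, J. Park and H. Yoo, \emph{Arithmetic Chern--Simons theory II}, arXiv:1609.03012.

\bibitem[DDMS]{DDMS} J. D. Dixon, M. P. F. du Sautoy, A. Mann and D. Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, 1999.

\bibitem[H]{H} H. Hirano, \emph{On mod $2$ arithmetic Dijkgraaf--Witten invariants for certain real quadratic number fields}, Osaka J. Math. \textbf{60} (2023), 933--954.

\bibitem[HKM]{HKM} H. Hirano, J. Kim and M. Morishita, \emph{On arithmetic Dijkgraaf--Witten theory}, arXiv:2106.02308.

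\bibitem[Hu]{Hu} B. Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem[K]{K} M. Kim, \emph{Arithmetic Chern--Simons theory I}, arXiv:1510.05818.

\bibitem[LP]{LP} J. Lee and J. Park, \emph{Arithmetic Chern--Simons theory with real places}, arXiv:1905.13610.

\bibitem[NSW]{NSW} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem[O]{O} M. Ozaki, \emph{Construction of maximal unramified $p$-extensions with prescribed Galois groups}, Invent. Math. \textbf{183} (2011), 649--680.

\bibitem[R]{R} K. Rubin, \emph{Euler systems}, Ann. of Math. Stud. 147, Princeton University Press, 2000.

\bibitem[SW]{SW} W. Sawin and M. M. Wood, \emph{Distributions of unramified extensions of global fields}, arXiv:2602.21032.

\bibitem[Sch]{Sch} A. Schmidt, \emph{\"Uber Pro-$p$-Fundamentalgruppen markierter arithmetischer Kurven}, J. reine angew. Math. \textbf{640} (2010); arXiv:0806.0772.

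\bibitem[Se1]{Se1} J.-P. Serre, \emph{Local fields}, Springer, 1979.

\bibitem[Se2]{Se2} J.-P. Serre, \emph{Modular forms of weight one and Galois representations}, in: Algebraic number fields (Durham, 1975), Academic Press, 1977, 193--268.

\end{thebibliography}

\end{document}
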